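# Discreteness and crystallization of minimizers of causal variational principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Finster and Schiefeneder that every minimizer of the causal variational principle on $S^2$ has finite support when $\tau>\sqrt2$. The exact threshold for this property is $\sqrt{3/2}$, and the number of points is of order $\tau^2$. Using the recently constructed planar Cohn–Elkies function, we show that minimizers crystallize into the triangular lattice as $\tau\to\infty$. In every spin dimension, the causal action principle with prescribed nonresonant eigenvalues has a finitely supported minimizer. We also prove the companion discreteness conjecture for $p$-frame energies for all irrational $p$.

## 1. Results

For $\tau\ge1$, the causal variational principle on $S^{d-1}$ is to minimize
$$\mathcal S[\rho]=\iint\mathcal L\,d\rho\,d\rho,\qquad \mathcal L(x,y)=\max\Big\{0,\;2\tau^2(1+\langle x,y\rangle)\big(2-\tau^2(1-\langle x,y\rangle)\big)\Big\},$$
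over Borel probability measures $\rho$. For $d=3$ this is the basic example of the causal action principle. The support of a minimizer is interpreted as space-time, and the central question is whether minimization makes it discrete.

Finster and Schiefeneder [FS, Conjectures 2.1 and 2.2] conjectured that on $S^2$ a finitely supported minimizer always exists, and that every minimizer has finite support if $\tau>\sqrt2$. The following was known on $S^2$.

* For $\tau>\sqrt2$ the support has empty interior [FS].
* For $\tau>\sqrt3$ it lies in finitely many analytic curves. For $\tau>\sqrt6$ it has Hausdorff dimension at most $6/7$ (Bäuml, Finster, Schiefeneder and von der Mosel [BFSM]).
* At two special values of $\tau$ the minimizers are the octahedron and the icosahedron (Bilyk, Glazyrin, Matzke, Park and Vlasiuk [B2]).

We prove both conjectures.

**Theorem A.** Let $d\ge3$.

1. For every $\tau\ge1$ there is a finitely supported minimizer on $S^{d-1}$.
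2. On $S^2$, all minimizers have finite support if and only if $\tau\ge\sqrt{3/2}$.
3. If $d=3$ and $\tau>\sqrt2$, or if $d\ge4$ and $\tau\ge2$, then every minimizer satisfies
$$C_d^{-1}\tau^{d-1}\le\#\operatorname{supp}\rho\le C_d\,\tau^{d-1},$$
where $C_d$ depends only on $d$.

### Crystallization

For the minimal action on $S^2$, [FS, §5.2] proves
$$\limsup_{\tau\to\infty}\mathcal S_{\min}(\tau)\le 4\sqrt3/\pi \tag{1}$$
and gives a numerically evaluated lower bound that is about 20% too small. We close this gap and identify the local shape of minimizers.

Let $\Lambda\subset\mathbb R^2$ be the triangular lattice generated by $(1,0)$ and $(1/2,\sqrt3/2)$. Its density is $\kappa=2/\sqrt3$. Given a minimizer $\rho_\tau$ on $S^2$, dilate the sphere to radius $\tau/2$ and multiply the measure by $\kappa\pi\tau^2$. Apply a uniformly random rotation. Then project the cap of angular radius $\pi/4$ about the north pole orthogonally to its tangent plane. This gives a random measure $\eta_\tau$ on $\mathbb R^2$.

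**Theorem B.** As $\tau\to\infty$, $\mathcal S_{\min}(\tau)\to4\sqrt3/\pi$. For any choice of minimizers, $\eta_\tau$ converges in law, in the vague topology, to the counting measure of a uniformly rotated and translated copy of $\Lambda$.

Theorem B uses the following recent computer-assisted result, conjectured in [CE] and proved in the preprint [O]. The other theorems do not depend on it.

**Planar certificate** [O]. There is a real radial Schwartz function $g$ on $\mathbb R^2$ with
$$g(0)=1,\qquad g(x)\le0\ \text{ for }|x|\ge1,\qquad \hat g\ge0,\qquad \hat g(0)=1/\kappa. \tag{2}$$
Here $\hat g(\xi)=\int g(x)e^{-2\pi i\langle x,\xi\rangle}dx$.

### Arbitrary spin dimension

Let $\mathcal F_n$ be the set of Hermitian operators on $\mathbb C^f$ with at most $n$ positive and at most $n$ negative eigenvalues. With $\lambda_i$ the eigenvalues of $xy$, put
$$T(x,y)=\Big(\sum|\lambda_i|\Big)^2,\qquad \mathcal L(x,y)=\sum|\lambda_i|^2-\frac1{2n}T(x,y).$$
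The causal action principle minimizes $\mathcal S[\rho]=\iint\mathcal L\,d\rho\,d\rho$. One may also fix or bound $\mathcal T[\rho]=\iint T\,d\rho\,d\rho$, and prescribe $\int x\,d\rho$ or its trace [FS, §1.1]. Call $x$ *nonresonant* if no two of its nonzero eigenvalues sum to zero.

**Theorem C.** Let $X\subset\mathcal F_n$ be a compact set of nonresonant operators of equal rank. There is $N=N(X)$ such that every probability measure $\rho$ on $X$ has the same values of $\mathcal S$, $\mathcal T$ and $\int x\,d\rho$ as some probability measure carried by at most $N$ points of $\operatorname{supp}\rho$.

Hence, under any feasible combination of these constraints, the causal action principle on $X$ has a minimizer with at most $N$ points. Finitely supported minimizers are weak-$*$ dense in the set of all minimizers.

This covers prescribed nonresonant eigenvalues for all $n$ and $f$, and in particular all the flag manifolds of [FS].

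### The $p$-frame energy

In [B1] the conjecture of [FS] is discussed alongside a second one: if $p>0$ is not an even integer, every minimizer of $\iint|\langle x,y\rangle|^p\,d\rho\,d\rho$ on $S^{d-1}$ has finite support.

The support has empty interior [B1], and the conjecture holds when a suitable tight design exists [B2]. Park [P] proves it for rational $p$ with denominator at least $d$. For irrational $p$ his results need an extra hypothesis, such as finite rank of the kernel on the support or semialgebraicity of the support. We remove this hypothesis.

**Theorem D.** Let $d\ge2$ and $p>0$, and suppose none of $p,2p,\dots,(d-1)p$ is an integer. Then every subset of $S^{d-1}$ on which $|\langle x,y\rangle|^p$ is positive semidefinite is finite. In particular, the $p$-frame conjecture holds for all irrational $p$ in all dimensions.

We do not decide whether *every* minimizer is finite on the flag manifolds with $f\ge3$, or on $S^{d-1}$ with $d\ge4$ and $\tau<2$. Theorem D does not cover rational $p$ with denominator below $d$.

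## 2. Reduction to a finite configuration

We do not analyze the potential of a given minimizer directly. We construct a second, finitely supported minimizer whose potential is minimal on the whole support of the first. This potential is piecewise quadratic with finitely many pieces, so its minima can be studied algebraically.

Let $K\ge0$ be a continuous symmetric kernel on a compact metric space, positive on the diagonal. Write $\ell_\rho(x)=\int K(x,y)\,d\rho(y)$. Let $\rho$ be a minimizer, with support $M$ and energy $S$. Then $S>0$. The first lemma is standard [FS, §3.1].

**Lemma 1.** We have $\ell_\rho\ge S$ everywhere and $\ell_\rho=S$ on $M$. The kernel $K$ is positive semidefinite on $M$.

*Proof.* Varying $\rho$ towards $\delta_x$ gives $\ell_\rho(x)\ge S$. Since $\int\ell_\rho\,d\rho=S$, equality holds on $M$. For bounded $h$ with mean $\bar h=\int h\,d\rho$, the variation $(1+\varepsilon(h-\bar h))\rho$ gives
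$$\iint K(x,y)h(x)h(y)\,d\rho\,d\rho\ge S\bar h^2\ge0.$$
Now let $h\rho$ approximate a linear combination of point masses in $M$. ∎

**Lemma 2.** Suppose each point has a neighborhood $U$ such that $K$ has finite rank on $U\times U$. Then there is a minimizer $\sigma=\sum_{z\in F}w_z\delta_z$, with $F\subset M$ finite and $w_z>0$, such that the matrix $(K(z,z'))_{z,z'\in F}$ is nonsingular and
$$M\subset Z:=\{x:\ell_\sigma(x)=\min\ell_\sigma\},\qquad \min\ell_\sigma=S .$$

*Proof.* By Lemma 1 there is a continuous map $\phi$ from $M$ to a real Hilbert space with $K(x,y)=\langle\phi(x),\phi(y)\rangle$. Each $\phi(M\cap U)$ spans a finite-dimensional space. By compactness, so does $\phi(M)$.

Hence $b=\int\phi\,d\rho$ lies in the convex hull of $\phi(M)$. By Carathéodory's theorem for cones, $b=\sum_{z\in F}w_z\phi(z)$ with $w_z>0$ and the $\phi(z)$ linearly independent. For $x\in M$,
$$\ell_\sigma(x)=\langle\phi(x),b\rangle=\ell_\rho(x)=S .$$
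Integrating against $\rho$ gives $|b|^2=S$. Integrating against $\sigma$ gives $|b|^2=S\sum w_z$. So $\sigma$ is a probability measure with energy $S$, and therefore a minimizer. Lemma 1, applied to $\sigma$, gives $\ell_\sigma\ge S$. ∎

The local finite rank of $\mathcal L$ was used in [BFSM]. Replacement arguments of Carathéodory type appear, for other kernels, in [B1] and [P].

## 3. Proof of Theorem A

Put $c=1-2/\tau^2=\cos\theta$ and
$$D(t)=(1+t)(t-c)=t^2+(1-c)t-c .$$
In this section we divide $\mathcal L$ by $2\tau^4$. Then $\mathcal L(x,y)$ equals $D(\langle x,y\rangle)$ if $\langle x,y\rangle\ge c$, and $0$ otherwise. It is a polynomial near the diagonal, so Lemma 2 applies and proves part 1.

Fix a minimizer $\rho$, and take $\sigma,F,Z$ from Lemma 2. For $a\in Z$ let
$$A(a)=\{z\in F:\langle a,z\rangle>c\},\qquad Y(a)=\{y\in F:\langle a,y\rangle=c\}.$$
The set $A(a)$ is nonempty because $S>0$. For $A\subset F$ put $Q_A(x)=\sum_{z\in A}w_zD(\langle x,z\rangle)$. Near $a$,
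$$\ell_\sigma(x)=Q_{A(a)}(x)+\sum_{y\in Y(a)}w_y\max\{0,D(\langle x,y\rangle)\}. \tag{3}$$

We use two standard facts [BCR]. A discrete semialgebraic set is finite. The finite fibers of a semialgebraic family have uniformly bounded cardinality.

### 3.1. The set $Z$ is finite if $d=3$ and $\tau>\sqrt2$

Here $0<c<1$. We sort the points $a\in Z$ by the size of $Y(a)$, and write $A=A(a)$.

**Case $\#Y(a)\ge2$.** The circles $\Gamma_y=\{x:\langle x,y\rangle=c\}$, $y\in F$, are distinct. Any two meet in at most two points, so there are finitely many such $a$.

**Case $Y(a)=\{y\}$.** By (3), $a$ is a local minimum of $Q_A$ on $\Gamma_y$. Parametrize this circle by
$$x(\varphi)=cy+(a-cy)\cos\varphi+e\sin\varphi,$$
where $e\perp a,y$ and $|e|=\sin\theta$. Then $Q_A(x(\varphi))$ is a trigonometric polynomial of degree at most two. Its coefficient of $\cos\varphi$ is
$$\sum_{z\in A}w_z\,\big(\langle a,z\rangle-c\langle y,z\rangle\big)\big(2c\langle y,z\rangle+1-c\big). \tag{4}$$

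The first factor is positive, because $\langle a,z\rangle>c>0$. The angle between $y$ and $z$ is less than $2\theta<\pi$, so $\langle y,z\rangle>2c^2-1$. The second factor is therefore strictly larger than
$$4c^3-3c+1=(1+c)(2c-1)^2\ge0 .$$

So (4) is positive. Hence $Q_A$ is nonconstant on $\Gamma_y$ and has finitely many critical points there. There are finitely many pairs $(A,y)$, so there are finitely many such $a$.

**Case $Y(a)=\emptyset$.** This computation is a version of [BFSM, Lemma 5.3]. By (3), $a$ is a local minimum of $Q_A$ on $S^2$. For a unit vector $e\perp a$, the even part of $\varphi\mapsto Q_A(a\cos\varphi+e\sin\varphi)$ is
$$q(\varphi)=\alpha_0+\alpha_1\cos\varphi+\alpha_2\cos2\varphi,\qquad \alpha_1=(1-c)\sum_{z\in A}w_z\langle a,z\rangle>0 .$$
It has a local minimum at $0$. If $q''(0)=-\alpha_1-4\alpha_2$ vanished, then $q''''(0)=\alpha_1+16\alpha_2=-3\alpha_1<0$, which is impossible.

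Thus $q''(0)>0$ for every $e$, and $a$ is a nondegenerate critical point of $Q_A$. Such points form a discrete semialgebraic set, so each $Q_A$ has finitely many.

Hence $Z$ is finite, and so is $M\subset Z$. This proves the conjecture of [FS].

### 3.2. The set $Z$ is finite if $d\ge4$ and $\tau\ge2$

Here $1/2\le c<1$. Fix $a\in Z$, and put $Y=Y(a)$, $W=Y^\perp$ and $\Sigma=(a+W)\cap S^{d-1}$. It suffices to show that $a$ is isolated in $Z\cap\Sigma$. Then each semialgebraic set $\{a\in Z:Y(a)=Y\}$ is discrete, hence finite.

All one-sided directional derivatives of (3) at $a$ are nonnegative. By convex separation there are $\lambda_y\in[0,1]$ such that, with
$$\nu=\sum_{z\in A(a)}w_z\delta_z+\sum_{y\in Y}\lambda_yw_y\delta_y,$$
the function $Q(x)=\int D(\langle x,z\rangle)\,d\nu(z)$ on the sphere is critical at $a$. On $\Sigma$, near $a$, we have $Q=\ell_\sigma$.

Write $t=\langle a,z\rangle$, so that $c\le t\le1$ on $\operatorname{supp}\nu$. Criticality says
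$$\int(2t+1-c)\,z\,d\nu=2\mu a,\qquad \mu=\int\Big(t^2+\tfrac{1-c}2\,t\Big)d\nu . \tag{5}$$
If $|a+h|=1$, then $2\langle a,h\rangle=-|h|^2$, and so
$$Q(a+h)-Q(a)=N(h):=\int\langle h,z\rangle^2d\nu-\mu|h|^2 .$$

Suppose $a$ is not isolated in $Z\cap\Sigma$. Then $W\not\subset a^\perp$, and a limit of normalized chords gives a unit vector $e\in W\cap a^\perp$ with $N(e)=0$. Every $v\in W\setminus a^\perp$ near $e$ is a multiple of a short chord of $\Sigma$ starting at $a$, so $N(v)\ge0$. Thus $e$ is a local minimum of the quadratic form $N|_W$, which forces $N\ge0$ on $W$.

Choose a nonzero $w\in W$ orthogonal to $e$. Then $w\in\operatorname{span}(a,u)$ for a unit vector $u\perp a,e$. We show that $N$ is negative definite on this plane, which is a contradiction.

Put $s=\langle u,z\rangle$ and $m=\int(t-c)\,d\nu>0$. Since $t-c\le t/2$,
$$-N(a)=\tfrac{1-c}2\int t\,d\nu\ge(1-c)m .$$
Since $N(e)=0$ and $s^2+\langle e,z\rangle^2\le1-t^2$,
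$$-N(u)\ge2\mu-\int(1-t^2)\,d\nu=\int\big[(2c-1)(1+c)+(t-c)(3t+2c+1)\big]d\nu\ge m .$$
By (5), $\int(2t+1-c)s\,d\nu=0$. So the mixed term is
$$N(a,u)=\int ts\,d\nu=\frac{1-c}{1+c}\int(t-c)s\,d\nu,$$
and $|N(a,u)|\le(1-c)m$. Hence $N(a)N(u)\ge(1-c)m^2>N(a,u)^2$, as required.

### 3.3. Counting points

On a cap of radius $\theta/2$ the kernel is a polynomial whose rank is bounded in terms of $d$. The matrix in Lemma 2 is positive definite, so such a cap contains boundedly many points of $F$. By covering, the same holds for caps of radius $2\theta$.

On a cap $U$ of radius $\theta$, the function $\ell_\sigma$ is therefore a sum of boundedly many terms. So $Z\cap U$ is a finite fiber of a semialgebraic family that depends only on $d$. The parameters are $c$, $S$, the center of $U$, and the relevant points and weights. Thus $\#(Z\cap U)$ is bounded in terms of $d$. Since $\sin(\theta/2)=1/\tau$, the sphere is covered by $O(\tau^{d-1})$ such caps. This gives the upper bound.

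The diagonal terms of the action give $S\ge D(1)/\#M$. Testing with the uniform measure gives $S\le C_dD(1)\tau^{1-d}$. This proves part 3.

### 3.4. The range $\tau\le\sqrt2$ on $S^2$

Here $c\le0$. With $B=\int zz^{\mathsf T}d\rho$ and $b=\int z\,d\rho$,
$$\mathcal S[\rho]\ge\iint D(\langle x,y\rangle)\,d\rho\,d\rho=\operatorname{tr}B^2+(1-c)|b|^2-c\ge\tfrac13-c .$$
The octahedron attains equality, as observed in [FS]. So $\rho$ is a minimizer exactly when $B=I/3$, $b=0$, and all inner products in $M$ lie in $[c,1]\cup\{-1\}$.

Suppose $M$ has an accumulation point $x$. Then $-x\notin M$ unless $c=-1$, since otherwise some inner products would lie in $(-1,c)$. In either case $t=\langle x,z\rangle\ge c$ for all $z\in M$. Points of $M$ near $x$ then give
$$0<\int(1-t)(t-c)\,d\rho(z)=-\tfrac13-c .$$
Hence $M$ is finite when $c\ge-1/3$, that is, when $\tau\ge\sqrt{3/2}$.

If $c<-1/3$, average the uniform measure on a regular tetrahedron over all rotations close to the identity. The result satisfies the three conditions and has infinite support. This completes the proof of Theorem A. ∎

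## 4. Proof of Theorem B

The scaling limit of $\mathcal L$ is $k(x)=\max\{0,1-|x|^2\}$. Conditions (2) impose no explicit bound on $g$ inside the unit disc. Nevertheless, they force $g$ to lie below $k$.

**Lemma 3.** Every $g$ as in (2) satisfies $g\le k$, with strict inequality for $0<|x|<1$.

*Proof.* Poisson summation gives $1\ge\sum_\Lambda g=\kappa\sum_{\Lambda^*}\hat g\ge1$. So $g$ vanishes on $\Lambda\setminus\{0\}$ and $\hat g$ vanishes on $\Lambda^*\setminus\{0\}$. At the latter points $\nabla\hat g=0$ and the Hessian of $\hat g$ is positive semidefinite.

For a polynomial $P$, apply Poisson summation to $Pg$ at $x$ and at $0$, and subtract:
$$\sum_{\lambda\in\Lambda}P(x-\lambda)g(x-\lambda)-P(0)=\kappa\sum_{\xi\in\Lambda^*\setminus\{0\}}\widehat{Pg}(\xi)\big(e^{2\pi i\langle\xi,x\rangle}-1\big). \tag{6}$$
By radial symmetry it suffices to treat $x=(r,0)$ with $0<r<1$. The choice $P(u)=1-|x-u|^2$ gives
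$$1-r^2-g(x)=\sum_{|\lambda|>1}(1-|\lambda|^2)g(x-\lambda)+\frac{\kappa}{4\pi^2}\sum_{\xi\ne0}\Delta\hat g(\xi)\big(1-\cos2\pi\langle\xi,x\rangle\big). \tag{7}$$

If $|\lambda|\ge2$, then $|x-\lambda|>1$. If $|\lambda|=\sqrt3$, then $\lambda_1\le3/2$, so $|x-\lambda|^2\ge3-3r+r^2>1$. Thus every term on the right of (7) is nonnegative.

Suppose all these terms vanish. Then $g(x-\lambda)=0$ whenever $|\lambda|>1$. For each $\xi\ne0$, either $\langle\xi,x\rangle\in\mathbb Z$ or the Hessian of $\hat g$ vanishes at $\xi$. In the second case the third derivatives vanish too, because $\hat g\ge0$. So the right side of (6) is zero for every cubic $P$.

For $P(u)=(r-u_1)(1-|x-u|^2)$, however, the left side is
$$\sum_\lambda\lambda_1(1-|\lambda|^2)g(x-\lambda)-r(1-r^2)=-r(1-r^2)\ne0 .$$
Hence the right side of (7) is positive. ∎

**Step 1: passing to the plane.** Let $\mu_\tau$ be the rescaled minimizer on the sphere of radius $\tau/2$. This sphere has area $\pi\tau^2$, so $\mu_\tau$ has mean density $\kappa$. In the normalization of §1, and with $k$ given by the same formula on $\mathbb R^3$,
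$$\mathcal L(x,y)=8\tau^2\cdot\tfrac{1+\langle x,y\rangle}2\cdot k\big(\tfrac\tau2(x-y)\big).$$
The middle factor lies in $[1-\tau^{-2},1]$ wherever the last is nonzero. Therefore
$$\frac1{\pi\tau^2}\iint k(x-y)\,d\mu_\tau\,d\mu_\tau=\big(1+O(\tau^{-2})\big)\,\kappa\,\frac{\pi}{4\sqrt3}\,\mathcal S_{\min}(\tau). \tag{8}$$

By Lemma 1 and (1), $\int k(x-y)\,d\mu_\tau(y)$ is bounded on $\operatorname{supp}\mu_\tau$, uniformly for large $\tau$. So $\eta_\tau$ gives mass at most a constant $C$ to every open unit disc. The measures with this bound form a compact metrizable space in the vague topology. Hence every sequence $\tau\to\infty$ has a subsequence along which $\mathcal S_{\min}(\tau)$ tends to some $S_\infty$ and $\eta_\tau$ converges in law to some $\eta$.

In the projection chart, every orientation-preserving motion of the plane is a locally uniform limit of rotations of the growing spheres. With the mass bound, this shows that the law of $\eta$ is invariant under these motions. The chart is asymptotically isometric on bounded sets, so $\mathbb E\,\eta=\kappa\,dx$.

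By translation invariance there is a positive measure $\gamma$, uniformly bounded on unit discs, such that
$$\mathbb E\iint H(x,y-x)\,d\eta(x)\,d\eta(y)=\iint H(x,u)\,dx\,d\gamma(u).$$
Take $H(x,u)=\chi(x)k(u)$ with $\chi\in C_c(\mathbb R^2)$ and $\int\chi=1$. The double integral on the left is a bounded continuous function of $\eta$. Its expectation for $\eta_\tau$ differs from (8) by $o(1)$. With (1), we obtain
$$\int k\,d\gamma=\kappa\,\frac{\pi}{4\sqrt3}\,S_\infty\le\kappa. \tag{9}$$

**Step 2: the lower bound.** Let $\nu_R$ be the restriction of $\eta-\kappa\,dx$ to the disc of radius $R$. Since $\hat g\ge0$, we have $\iint g(x-y)\,d\nu_R\,d\nu_R\ge0$. Take expectations, divide by $\pi R^2$, and let $R\to\infty$. Dominated convergence gives $\int g\,d\gamma\ge\kappa^2\hat g(0)=\kappa$. By Lemma 3 and (9),
$$\kappa\ge\int k\,d\gamma\ge\int g\,d\gamma\ge\kappa .$$
So $S_\infty=4\sqrt3/\pi$. The strict inequality in Lemma 3 gives $\gamma(\{0<|u|<1\})=0$, and then $\gamma(\{0\})=\kappa$.

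**Step 3: identifying the limit.** It follows that almost surely $\eta=\sum_{x\in X}w_x\delta_x$, where distinct points of $X$ are at distance at least $1$. Write $\sum'$ for the sum over $x\in X\cap[0,1)^2$. Then $\mathbb E\sum'w_x=\mathbb E\sum'w_x^2=\kappa$. With $\beta=\mathbb E\sum'1$,
$$0\le\mathbb E\,{\sum}'(w_x-1)^2=\beta-\kappa .$$

In a set with minimal distance at least $1$, every Voronoi cell $V_x$ has area at least $1/\kappa$. Equality holds only for the regular hexagon of inradius $1/2$ centered at $x$ [FT]. Translation invariance gives
$$\beta/\kappa\le\mathbb E\,{\sum}'|V_x|=\mathbb P(X\ne\emptyset)\le1 .$$

Hence $\beta=\kappa$. Almost surely $X$ is nonempty, all weights equal $1$, and all cells are such hexagons. So $X$ is a congruent copy of $\Lambda$. Invariance under motions determines its law. All subsequential limits therefore agree, which proves Theorem B. ∎

## 5. Proof of Theorem C

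**Lemma 4.** Let $x_0$ be nonresonant of rank $r$. If $x,y$ are Hermitian of rank $r$ and close enough to $x_0$, then all eigenvalues of $xy$ are real and nonnegative.

*Proof.* The operator $xy$ has $r$ eigenvalues close to the positive eigenvalues of $x_0^2$. Its other eigenvalues vanish, because its rank is at most $r$. So it suffices to exclude nonreal eigenvalues.

Suppose $x_j,y_j\to x_0$ and $x_jy_jv_j=\lambda_jv_j$, with $|v_j|=1$ and $\lambda_j\notin\mathbb R$. In the identity
$$\langle x_jy_jv_j,y_jv_j\rangle=\lambda_j\langle v_j,y_jv_j\rangle$$
both inner products are real. Hence $\langle v_j,y_jv_j\rangle=0$.

A subsequence gives a unit vector $v$ and $\lambda>0$ with $x_0^2v=\lambda v$ and $\langle v,x_0v\rangle=0$. By nonresonance, only one of $\pm\sqrt\lambda$ is an eigenvalue of $x_0$. So $x_0v=\pm\sqrt\lambda\,v$, a contradiction. ∎

Partition $X$ into finitely many Borel sets $X_1,\dots,X_m$, each inside a neighborhood given by Lemma 4. On $X_i\times X_i$,
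$$T(x,y)=(\operatorname{tr}xy)^2,\qquad \mathcal L(x,y)=\operatorname{tr}(xyxy)-\tfrac1{2n}(\operatorname{tr}xy)^2 .$$
Both are polynomials of degree two in each variable.

We use Richter's theorem [R]: given a finite positive measure on a measurable space and $q$ real integrable functions, some positive measure with at most $q$ atoms gives these functions the same integrals.

Write $\rho=\alpha+\beta$ with $\alpha=\rho|_{X_1}$. Replace $\alpha$ by an atomic measure on $X_1\cap\operatorname{supp}\rho$ that preserves the integrals of

* all polynomials of degree at most two in the $f^2$ real coordinates of $x$;
* the two functions $\int\mathcal L(\cdot,y)\,d\beta(y)$ and $\int T(\cdot,y)\,d\beta(y)$.

The first condition preserves the mass, the mean, and the self-interaction of $\alpha$ for both kernels. The second preserves its interaction with $\beta$. So $\mathcal S$, $\mathcal T$ and $\int x\,d\rho$ are unchanged.

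Repeat this with the new measure on $X_2,\dots,X_m$ in turn. The result has at most $N=m\big(\binom{f^2+2}2+2\big)$ atoms.

Minimizers exist by weak-$*$ compactness, and their replacements are again minimizers. The replacement preserves the mass of each $X_i$. Partitions with mesh tending to zero therefore give finitely supported minimizers converging to any given one. ∎

## 6. Proof of Theorem D

We use Calabi's continuation principle [Ca] and, as Park does on algebraic curves [P], reach a contradiction at a zero of the inner product. The new step is Lemma 6. It shows that positivity extends across balls of a fixed size, and this produces the required zero without any algebraicity. Standard facts on analytic sets can be found in [Ch].

Let $\mathbb P=\mathbb{CP}^{d-1}$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product, linear in its first argument. Let $\iota:Y\to\mathbb P$ be a holomorphic map from a complex manifold, with a local holomorphic lift $x$ to $\mathbb C^d\setminus\{0\}$.

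Call $\iota$ *positive at $y$* if the kernel $\langle x(z),x(w)\rangle^p$, with the principal branch, is positive semidefinite near $y$. Equivalently,
$$\|\Phi\|^2=\|x\|^{2p} \tag{10}$$
near $y$ for some holomorphic map $\Phi$ into $\ell^2$. The choice of lift is irrelevant, since $(x,\Phi)$ can be replaced by $(hx,h^p\Phi)$. A submanifold of $\mathbb P$ is *positive* if its inclusion is positive everywhere.

**Lemma 5.** Let $Y$ be connected and let $\iota$ be positive at one point. Then $\iota$ is positive everywhere. Moreover, suppose (10) holds on a connected open set $U$, and $v\ne0$ represents a point of $\iota(Y)$. Then $|\langle x(\cdot),v\rangle|^p=|G|$ for a holomorphic function $G$ on $U$.

*Proof.* Near any point choose coordinates, a lift, and $r>0$ such that $\langle x(z),x(w)\rangle^p$ is holomorphic in $(z,\bar w)$ and bounded by $C$ on $\Delta_{3r}\times\Delta_{3r}$. Here $\Delta_s$ is the polydisc of radius $s$.

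Let $\Phi$ be a germ satisfying (10) at a point of $\Delta_r$. By polarization and Cauchy's estimates, its Taylor coefficients satisfy $\|\Phi_\alpha\|^2\le C(2r)^{-2|\alpha|}$. So $\Phi$ extends to all of $\Delta_r$, and (10) persists. Thus pairs $(x,\Phi)$ can be continued along every path, changing lifts as above. This proves the first claim.

Continue the given pair from $U=U_0$ through connected open sets $U_1,\dots,U_m$ to a point represented by $v$. Call the resulting pairs $(x_j,\Phi_j)$. The identity
$$|\langle\Phi(z),\Phi_j(w)\rangle|=|\langle x(z),x_j(w)\rangle|^p,\qquad (z,w)\in U\times U_j,$$
holds for $j=0$ near the diagonal.

An identity $|G|=|A|^p$ between holomorphic functions extends from an open set to a connected manifold. Indeed, if $A\not\equiv0$, the squares of both sides are real analytic on the connected dense set $\{A\ne0\}$. If $A\equiv0$, then $G\equiv0$. So the identity holds for every $j$, by induction. Evaluating at the endpoint and rescaling gives the second claim. ∎

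For $a\in\mathbb P$ choose unitary coordinates with $a=[1:0]$. Let $B_a=\{[1:\xi]:|\xi|<1\}$, a Fubini–Study ball whose radius does not depend on $a$. On $B_a$ put $K_a(\xi,\zeta)=(1+\langle\xi,\zeta\rangle)^p$.

For $E\subset B_a$, let $\widehat E$ be the common zero set of all holomorphic functions on $B_a$ that vanish on $E$. It is a closed analytic subset of $B_a$.

**Lemma 6.** If $K_a$ is positive semidefinite on $E$, then it is positive semidefinite on $\widehat E$.

*Proof.* The map $\psi(\xi)=\bigoplus_{j\ge0}\big|\binom pj\big|^{1/2}\xi^{\otimes j}$ is holomorphic from $B_a$ to a Hilbert space. We have $K_a(\xi,\zeta)=\langle J\psi(\xi),\psi(\zeta)\rangle$, where the bounded operator $J$ acts on the $j$th summand by the sign of $\binom pj$. By assumption $\langle Ju,u\rangle\ge0$ on the closed span of $\psi(E)$.

If $u\perp\psi(E)$, the holomorphic function $\langle\psi(\cdot),u\rangle$ vanishes on $E$, hence on $\widehat E$. So $\psi(\widehat E)$ lies in that closed span. ∎

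Now suppose $|\langle x,y\rangle|^p$ is positive semidefinite on an infinite subset of $S^{d-1}$.

**Step 1: a maximal positive manifold.** Take $a$ to be an accumulation point of this set. Writing nearby points as $(1,\xi)/\sqrt{1+|\xi|^2}$ shows that $K_a$ is positive semidefinite on a set $E$ accumulating at $a$. Then $\widehat E$ has positive dimension. By Lemma 6, there are positive locally closed submanifolds of dimension at least one. Let $r$ be their maximal dimension.

The germs of $r$-dimensional complex submanifolds of $\mathbb P$ form a complex manifold, with a natural immersion $\iota$ into $\mathbb P$. Let $Y$ be a connected component that contains a positive germ. By Lemma 5, $\iota$ is positive on all of $Y$. Let $\Gamma$ be the closure of $\iota(Y)$.

**Step 2: uniform extension.** We claim that for each $a=\iota(y)$ there is a closed irreducible $r$-dimensional analytic set $Z_a\subset B_a$ with $a\in Z_a\subset\Gamma$.

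Take a small connected representative $E$ of the germ $y$ on which $K_a$ is positive semidefinite. Let $Z_a$ be an irreducible component of $\widehat E$ containing $E$. Its regular part is positive by Lemma 6, so $\dim Z_a=r$ by maximality. Hence $E$ and the regular part of $Z_a$ share a germ. The regular part is connected, so all its germs belong to $Y$. It is also dense in $Z_a$, so $Z_a\subset\Gamma$.

**Step 3: $\Gamma$ meets every hyperplane.** Otherwise $\Gamma$ is a compact subset of an affine chart $\mathbb C^{d-1}$. There is then $\delta>0$ such that the closed Euclidean $\delta$-ball about any $a\in\Gamma$ lies in $B_a$.

For $a\in\iota(Y)$, apply the maximum principle to $\exp\langle\cdot,a\rangle$ on $Z_a$. It gives $a'\in Z_a$ with $|a'-a|=\delta$ and $\operatorname{Re}\langle a'-a,a\rangle\ge0$. So $|a'|^2\ge|a|^2+\delta^2$. This is impossible when $|a|$ is close enough to its supremum on $\Gamma$.

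**Step 4: a zero of low order.** Let $V\subset\mathbb C^d$ be the span of the lines in $\iota(Y)$. By the identity theorem, the values of any local lift $x$ span $V$. Let $V_j(z)$ be the span of the derivatives of $x$ at $z$ of order at most $j$.

Choose a small polydisc $U\subset Y$ on which (10) holds and $V_0,\dots,V_d$ have constant dimension. Since $\dim V_0=1$, we have $V_j=V_{j+1}$ for some $j\le d-1$. This bundle is closed under differentiation, so it is constant and equals $V$. Consequently, for $v\in V\setminus\{0\}$, every zero of $\langle x(\cdot),v\rangle$ in $U$ has order at most $d-1$.

Fix $z_0\in U$. By Step 3 there are unit vectors $v_i$ representing points of $\iota(Y)$, with $v_i\to v$ and $\langle x(z_0),v\rangle=0$. Since $v\in V\setminus\{0\}$, the function $\langle x(\cdot),v\rangle$ is not identically zero. By Hurwitz's theorem, some $\langle x(\cdot),v_i\rangle$ has a zero in $U$. Its order $m$ satisfies $1\le m\le d-1$.

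By Lemma 5, $|\langle x(\cdot),v_i\rangle|^p=|G|$ with $G$ holomorphic. On a generic line through this zero, $G$ vanishes to order $mp$. So $mp$ is an integer, contrary to the hypothesis.

Thus every set on which the kernel is positive semidefinite is finite. By Lemma 1, this includes the support of every minimizer. ∎
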